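\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,width=15cm,bottom=4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Barany}{B\'ar\'any}
\newcommand{\Jarnik}{Jarn\'{\i}k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Convex lattice polygons of least area with a given number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least area of a convex lattice polygon with $n$ vertices is shown to be $\alpha n^3+O(n^2)$, where $\alpha=0.0185067\ldots$ is an explicit algebraic number. This confirms the value conjectured by \Barany{} and Tokushige. The extremal polygons have a limit shape made of $58$ arcs of parabola.
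\end{abstract}

\maketitle

\section{Introduction}

In 1963, Andrews~\cite{And} proved that a convex polygon with $n$ vertices, all of them in $\ZZ^2$, has area at least a constant times $n^3$. This inequality was later used by Arnold~\cite{Arn} to count lattice polygons, and it raises the question of the best constant. Let $A(n)$ be the least area of such a polygon. Simpson~\cite{Sim} determined $A(n)$ for small $n$, and Rabinowitz~\cite{Rab} showed that $A(n)\ge n^3/(8\pi^2)$. In the other direction, the polygons of \Jarnik~\cite{Jar}, whose edges are the primitive vectors of a large disc, have area $(\frac1{54}+o(1))n^3$. In 2004, \Barany{} and Tokushige~\cite{BT} established three facts:
\begin{enumerate}[\quad\bfseries (a)]\itshape
\item The ratio $A(n)/n^3$ has a limit.
\item This limit is at most $0.0185067\ldots$, hence smaller than $1/54=0.0185185\ldots$
\item It is the least of the values of finitely many explicit extremal problems.
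\end{enumerate}

Point \textbf{(b)} is specific to the constraint on the area. For polygons lying in the dilates of a fixed convex body, the largest number of vertices is governed by the affine perimeter (Acketa and \v Zuni\'c~\cite{AZ} for the square, \Barany{} and Prodromou~\cite{BP} in general), and the affine isoperimetric inequality then leads to $1/54$. The polygons that do better are very elongated, and their edges lie on a bounded number of rows of the lattice. There is one problem in \textbf{(c)} for each number of rows, and about $10^{10}$ of them have to be compared. \Barany{} and Tokushige solved the first ones numerically, found the best value with $15$ rows, and conjectured that this value is the limit. To our knowledge the conjecture has remained open.

Our approach has a parallel in the enumeration of convex polygonal lines. Sina\u\i~\cite{Sin} described such a line by independent multiplicities attached to the primitive vectors. Bureaux and Enriquez~\cite{BE} added to this model a fugacity $\lambda$ for each vertex, and observed that the extremal results of \cite{Jar,AZ} reappear when $\lambda$ tends to infinity. Our main inequality can be interpreted in that limit, with a temperature that varies along the line in order to account for the area.

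\subsection{Main results}

Let $\varphi$ be Euler's function. For $j\ge1$ put
\begin{equation}\label{eq:sums}
\Phi_j=\sum_{q\le j}\varphi(q),\qquad M_j=\sum_{q\le j}q\varphi(q),\qquad z_j=\Phi_j-\frac{M_j}{j},
\end{equation}
and put $c_j=1/M_{j-1}-1/M_j$ for $j\ge2$. The following statement combines Theorem~\ref{thm:area} of section~\ref{sec:area} and Theorem~\ref{thm:max} of section~\ref{sec:max}.

\begin{theorem*}
Let $S_*=1.000318\ldots$ be the maximum, for $z_{15}=23\le z\le 417/16=z_{16}$, of
\[
2z^{1/2}-\frac43z^{3/2}+\frac43\sum_{j=2}^{15}c_j(z-z_j)^{3/2}.
\]
Then $A(n)=\alpha n^3+O(n^2)$, where $\alpha=1/(54S_*^2)=0.0185067\ldots$ is algebraic.
\end{theorem*}

The upper bound is essentially the construction of \cite{BT}, and the new part is the matching lower bound. It gives the sharp form of Andrews' inequality in the plane: the largest number of vertices of a convex lattice polygon of area at most $A$ is $(A/\alpha)^{1/3}+O(1)$, where $\alpha^{-1/3}=3.7805\ldots$ We also describe all the polygons that are close to optimal. The precise statement is Theorem~\ref{thm:shape}.

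\begin{theorem*}
Convex lattice $n$-gons of area $(\alpha+o(1))n^3$ have lattice width asymptotic to $(3.312\ldots)\,n$. Up to automorphisms of the lattice and a rescaling of the two axes, they converge to an explicit convex body bounded by $58$ arcs of parabola.
\end{theorem*}

The proofs do not use \textbf{(a)}, \textbf{(b)} or \textbf{(c)}. They rely on a bound for the lattice width~\cite{FM}, on explicit bounds for $\sum_{d\le u}\mu(d)/d$~\cite{Hel,Ram}, and on the evaluation of some finite sums involving $\varphi(q)$ for $q\le400$. The values needed are listed in three tables and in the proof of Lemma~\ref{lem:cells}.

\subsection{Organization of the paper}
In section~\ref{sec:lines}, we encode polygonal lines by their slopes and introduce a function $S$ of one real variable.

In section~\ref{sec:area}, we express the asymptotics of $A(n)$ in terms of the maximum of $S$. The main step is an inequality which holds for every line, whatever the number of rows it uses.

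In section~\ref{sec:max}, we locate this maximum. The function $S$ is an Abel transform, and a maximum principle shows that a certain sum of totients has to be unusually large at a maximizer. This leaves seventeen of the problems in \textbf{(c)}, in the form of seventeen intervals, which we examine one by one.

In section~\ref{sec:shape}, we obtain the limit shape by perturbing the temperature.

\section{Polygonal lines and their slopes}\label{sec:lines}

By a \emph{line} $\Gamma$ we mean a sequence of vectors $(x_k,y_k)\in\ZZ^2$, $1\le k\le N$, called its edges, such that $y_k\ge1$ and the slopes $\sigma_k=x_k/y_k$ are strictly increasing. Note that slopes are measured from the vertical axis. We write $Y_k=y_1+\dots+y_k$, with $Y_0=0$. The \emph{height} of $\Gamma$ is $w=Y_N$, and its \emph{curvature} is the measure
\[
\nu=\sum_{k=1}^{N-1}(\sigma_{k+1}-\sigma_k)\,\delta_{Y_k}
\]
on $[0,w]$. Consider a convex lattice polygon $P$ whose ordinates range over $[0,w]$. Its left side and the mirror image of its right side are two lines $\Gamma_1,\Gamma_2$ of height $w$. The rest of the boundary consists of a bottom and a top horizontal edge, whose lengths $\ell_0,\ell_1$ may vanish. The length of the horizontal chord of $P$ at ordinate $y$ has second derivative $-\nu_1-\nu_2$, so two integrations by parts give
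\begin{equation}\label{eq:area}
2\area(P)=w(\ell_0+\ell_1)+\sum_{i=1}^2\int y(w-y)\,d\nu_i(y).
\end{equation}

Each edge is a positive multiple $\omega(p/q)$ of a primitive vector $(p,q)$. In this way lines correspond to nonzero finitely supported functions $\omega\colon\QQ\to\ZZ_+$, which is the correspondence used in \cite{Jar,Sin,BE}. Give each edge the weight $\lambda^{1-\beta y_k}$, where $\lambda>1$ is the fugacity and $\beta>0$ plays the part of an inverse temperature. The partition function is a product over the slopes $p/q$, and the factors satisfy
\[
\lim_{\lambda\to\infty}\frac1{\log\lambda}\log\left(1+\frac{\lambda^{1-\beta q}}{1-\lambda^{-\beta q}}\right)=(1-\beta q)_+ .
\]
The sum of these limits over a unit interval of slopes is $R(1/\beta)$, where
\[
R(b)=\sum_{q\le b}\varphi(q)\Bigl(1-\frac qb\Bigr),\qquad b\ge1.
\]

The function $R$ is an increasing bijection from $[1,\infty)$ onto $[0,\infty)$, with $R(j)=z_j$. We define the decreasing function $G\colon[0,\infty)\to(0,1]$ by $G(R(b))=1/b$. On the interval $[z_j,z_{j+1}]$, which we call the $j$-th \emph{cell}, we have $G(z)=(\Phi_j-z)/M_j$. Therefore
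\[
G(z)=1-z+\sum_{j\ge2}c_j(z-z_j)_+ .
\]
Our central object is
\begin{equation}\label{eq:S}
S(z)=\int_{-\sqrt z}^{\sqrt z}G(z-t^2)\,dt=\int_0^z\frac{G(s)}{\sqrt{z-s}}\,ds
=2z^{1/2}-\frac43z^{3/2}+\frac43\sum_{j\ge2}c_j(z-z_j)_+^{3/2}.
\end{equation}
It is nonnegative, continuous on $[0,\infty)$ and of class $C^1$ on $(0,\infty)$. Since $\Phi_j\sim3j^2/\pi^2$, we have $R(b)\sim b^2/\pi^2$ and $G(z)\sim1/(\pi\sqrt z)$ at infinity. By dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{z\to\infty}S(z)=\frac1\pi\int_0^1\frac{ds}{\sqrt{s(1-s)}}=1 .
\end{equation}

\section{The least area}\label{sec:area}

Theorem~\ref{thm:max} below, whose proof is independent of this section, shows that $S$ attains its maximum $S_*>1$ at a single point $z_*$, interior to the fifteenth cell. We put $W=\sqrt{z_*}$ and $\alpha=1/(54S_*^2)$.

\begin{theorem}\label{thm:area}
As $n$ tends to infinity, $A(n)=\alpha n^3+O(n^2)$.
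\end{theorem}

\begin{remark}
The constant $1/54$ of the round polygons corresponds to the limit \eqref{eq:limit}. Point \textbf{(b)} amounts to the fact that $S$ takes a value larger than $1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:area}}\label{sec:proof}

The upper bound is Lemma~\ref{lem:construction} below. For the lower bound, consider for each $n$ a convex lattice $n$-gon $P$ of area at most $(\alpha+o(1))n^3$, and put $L=n/(3S_*)$.

The lattice width of $P$ is the least length of the range on $P$ of a nonzero integer linear form. After an affine automorphism of $\ZZ^2$, we may assume that the ordinates of $P$ range over $[0,w]$, where $w$ is the lattice width. By a theorem of Fejes T\'oth and Makai~\cite{FM}, every planar convex body satisfies $w^2\le\frac83\area$. We set
\[
z=\frac{w^2}{4L^2}=O(n),\qquad \rho(y)=\frac{y(w-y)}{L^2}.
\]
Then $\max\rho=z$ and $\int_0^wG(\rho(y))\,dy=L\,S(z)$. Let $N_i$ be the number of edges of $\Gamma_i$. Lemma~\ref{lem:line} below shows that
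\begin{equation}\label{eq:defect}
\Delta_i:=\int\rho\,d\nu_i+L\,S(z)+D\bigl(1/G(z)\bigr)-N_i\ \ge\ 0,\qquad i\in\{1,2\},
\end{equation}
where $D(b)\le b(1+\log b)$.

Let $n_0\le2$ be the number of horizontal edges. We have $N_1+N_2=3LS_*-n_0$ and $2\alpha n^3=L^3S_*$. Thus \eqref{eq:area} can be rewritten as
\begin{equation}\label{eq:master}
\frac{2(\area(P)-\alpha n^3)}{L^2}+n_0+2D\bigl(1/G(z)\bigr)
=2L\bigl(S_*-S(z)\bigr)+\Delta_1+\Delta_2+\frac{w(\ell_0+\ell_1)}{L^2}.
\end{equation}
All the terms on the right are nonnegative. Since $1/G(z)=O(\sqrt n)$, the left-hand side is at most $o(L)$. It follows that $S(z)$ tends to $S_*$. In view of \eqref{eq:limit} and of the uniqueness of $z_*$, we obtain
\begin{equation}\label{eq:stability}
z\to z_*,\qquad \Delta_1+\Delta_2=o(L),\qquad \ell_0+\ell_1=o(L^2).
\end{equation}
In particular $D(1/G(z))$ is bounded, and \eqref{eq:master} gives $\area(P)\ge\alpha n^3-O(n^2)$. By the upper bound, this applies to the polygons of area $A(n)$.\qed

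\subsection{An inequality at variable temperature}

Let $\tau(q)$ be the number of divisors of $q$, and let $D(b)=\sum_{q\le b}\tau(q)\le b(1+\log b)$.

\begin{lemma}\label{lem:line}
Let $\Gamma$ be a line of height $w$ and curvature $\nu$. Let $\rho\colon[0,w]\to[0,\infty)$ be continuous and concave, and put $\beta_0=G(\max\rho)$. Then
\[
N\le\sum_{k=1}^N\max(1,\beta_0y_k)\le\int\rho\,d\nu+\int_0^wG(\rho(y))\,dy+D(1/\beta_0).
\]
\end{lemma}

\begin{proof}
We transport $\rho$ to the axis of slopes. Define $\tilde\rho(\sigma_k)$ as the maximum of $\rho$ on $[Y_{k-1},Y_k]$. Put $\tilde\rho(\sigma)=\rho(Y_k)$ for $\sigma_k<\sigma<\sigma_{k+1}$, and $\tilde\rho=0$ outside $[\sigma_1,\sigma_N]$. Then $\int_\RR\tilde\rho=\int\rho\,d\nu$. For $c\ge0$ the set $\{\rho>c\}$ is an interval, and therefore so is $\{\tilde\rho>c\}$.

Let $\beta(\sigma)=G(\tilde\rho(\sigma))\ge\beta_0$, and let $q_k\le y_k$ be the denominator of $\sigma_k$. For each edge,
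\[
\max(1,\beta_0y_k)\le\max\bigl(1,\beta(\sigma_k)y_k\bigr)\le\beta(\sigma_k)y_k+\bigl(1-\beta(\sigma_k)q_k\bigr)_+ .
\]
Since $G$ decreases, $\beta(\sigma_k)\le G(\rho(y))$ on $[Y_{k-1},Y_k]$. Hence the terms $\beta(\sigma_k)y_k$ add up to at most $\int_0^wG(\rho(y))\,dy$.

The slopes are distinct, so the other terms add up to at most
\[
\sum_{q\le1/\beta_0}\ \sum_{\gcd(p,q)=1}f_q(p/q),\qquad\text{where }f_q=(1-q\beta)_+ .
\]
The function $f_q$ takes its values in $[0,1)$. It is a nondecreasing function of $\tilde\rho$ which vanishes with $\tilde\rho$, so the sets $\{f_q>c\}$, $c\ge0$, are bounded intervals. By M\"obius inversion, the number of reduced fractions with denominator $q$ in a bounded interval $I$ differs from $\varphi(q)|I|$ by at most $\tau(q)$. Integrating over $c\in[0,1]$, we get
\[
\sum_{\gcd(p,q)=1}f_q(p/q)\le\varphi(q)\int_\RR f_q+\tau(q).
\]
It remains to sum over $q$ and to observe that $\sum_q\varphi(q)f_q=R(1/\beta)=\tilde\rho$.
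\end{proof}

\subsection{The extremal polygons}

For $|t|\le W$, let $j(t)$ be the index such that $z_{j(t)}\le z_*-t^2<z_{j(t)+1}$, and define
\begin{equation}\label{eq:s}
s(t)=\int_0^t\frac{du}{M_{j(u)}} .
\end{equation}
The function $s$ is odd and increasing, and $s'(t)=-G'(z_*-t^2)$ except at finitely many points. The polygons below are those of \cite{BT}, written in our variables.

\begin{lemma}\label{lem:construction}
We have $A(n)\le\alpha n^3+O(n^2)$.
\end{lemma}

\begin{proof}
Let $I=\int_{-W}^W(z_*-t^2)s'(t)\,dt$. Differentiating $S(z)=\sqrt z\int_{-1}^1G(z(1-u^2))\,du$ gives $z_*S'(z_*)=S_*/2-I$. Since $z_*$ is a critical point, $I=S_*/2$.

For $q\le15$ put $t_q=\sqrt{z_*-z_q}$, so that $q\le j(t)$ if and only if $|t|\le t_q$. Given a large real number $L$, let $\Gamma$ be the line whose edges are the primitive vectors $(p,q)$ with $1\le q\le15$ and $|p/q|\le L\,s(t_q)$. Its number of edges is
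\[
\sum_{q\le15}\varphi(q)L\int_{-t_q}^{t_q}s'(t)\,dt+O(1)=L\int_{-W}^W\frac{\Phi_{j(t)}}{M_{j(t)}}\,dt+O(1)=L(S_*+I)+O(1).
\]
Let $Y(\sigma)$ be the total height of the edges of slope at most $\sigma$. The same count with the weight $q$ gives, uniformly for $|t|\le W$,
\[
Y(Ls(t))=L\int_{-W}^tM_{j(u)}s'(u)\,du+O(1)=L(t+W)+O(1).
\]
In particular $w=2LW+O(1)$.

By symmetry the two endpoints of $\Gamma$ have the same abscissa. Hence $\Gamma$ and its mirror image bound a convex lattice polygon with $3LS_*+O(1)$ vertices. By \eqref{eq:area}, its area is
\[
\int Y(\sigma)\bigl(w-Y(\sigma)\bigr)\,d\sigma=L^3I+O(L^2)=\tfrac12L^3S_*+O(L^2).
\]
Take $L=n/(3S_*)+C$, where the constant $C$ is so large that there are at least $n$ vertices. The convex hull of any $n$ of them has area at most $\alpha n^3+O(n^2)$.
\end{proof}

\section{The maximum of the function $S$}\label{sec:max}

\begin{theorem}\label{thm:max}
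The function $S$ attains its maximum at a single point $z_*$, which lies in the fifteenth cell. Moreover,
\[
24.69<z_*<24.7,\qquad 1.0003181<S_*<1.0003184,
\]
and both numbers are algebraic.
\end{theorem}

\begin{remark}
The fourteenth cell is a close competitor, since $S(22.4)=1.00029\ldots$
\end{remark}

\subsection{Proof of Theorem~\ref{thm:max}}

The argument rests on the auxiliary sum
\[
T(b)=\sum_{q\le b}\frac{\varphi(q)}q\Bigl(1-\frac{q^2}{b^2}\Bigr),\qquad b\ge1,
\]
and on the set of indices
\[
J=\{2,3,4,5,6,8,9,10,13,14,15,19,20,21,33,34,35\}.
\]
Formula \eqref{eq:S} gives $S(24.7)>1.000318$. By \eqref{eq:limit}, the function $S$ therefore attains its maximum. Let $z=R(b)$ be a maximizer. Lemma~\ref{lem:principle} shows that
\[
\frac{\pi^2T(b)}{4b}\ge S(z)^2>1.000636 .
\]
By Lemma~\ref{lem:totient}, this forces $\lfloor b\rfloor\in J$, that is, $z$ lies in a cell whose index belongs to $J$. Lemma~\ref{lem:cells} then identifies $z$ and gives the numerical bounds. Finally, on the fifteenth cell $S$ and $S'$ are nonconstant functions which are algebraic over $\QQ(z)$. Hence the zero $z_*$ of $S'$ and the value $S(z_*)$ are algebraic.\qed

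\subsection{A maximum principle}

According to \eqref{eq:S}, the function $G$ is a multiple of the derivative of order one half of $S$. Such a derivative is nonnegative at a maximum, a classical fact in the study of fractional diffusion (see for instance \cite{Luc}). We need a quantitative version.

\begin{lemma}\label{lem:principle}
If $S$ attains its maximum at $z=R(b)$, then $S(z)^2\le\pi^2T(b)/(4b)$.
\end{lemma}

\begin{proof}
We have $G(z)=1/b$ and
\[
\int_0^zG(s)\,ds=\int_1^b\frac{R'(a)}a\,da=\sum_{q\le b}\varphi(q)\int_q^b\frac{q}{a^3}\,da=\frac{T(b)}2 .
\]
Extend $S$ by $0$ to the negative axis. The convolution of $s^{-1/2}$ with itself is the constant $\pi$, so \eqref{eq:S} gives
\[
\pi\int_0^zG(s)\,ds=\int_0^\infty S(z-s)\,\frac{ds}{s^{1/2}} .
\]
This identity holds at every point $z>0$. The derivative $S'$ is continuous on $(0,\infty)$ and is $O(s^{-1/2})$ near $0$. We may thus differentiate the identity and integrate by parts, which yields
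\[
\pi G(z)=\int_0^\infty S'(z-s)\,\frac{ds}{s^{1/2}}=\frac12\int_0^\infty\bigl(S(z)-S(z-s)\bigr)\frac{ds}{s^{3/2}} .
\]
At the maximizer, both $S(z-s)$ and $S(z)-S(z-s)$ are nonnegative. Hence, for every $h>0$,
\begin{align*}
\frac\pi b+\frac{\pi T(b)}{4h}
&=\frac12\int_0^\infty\left(\frac{S(z)-S(z-s)}s+\frac{S(z-s)}h\right)\frac{ds}{s^{1/2}}\\
&\ge\frac{S(z)}2\int_0^\infty\min\Bigl(\frac1s,\frac1h\Bigr)\frac{ds}{s^{1/2}}=\frac{2S(z)}{\sqrt h}.
\end{align*}
The choice $h=bT(b)/4$ proves the lemma.
\end{proof}

\subsection{Estimates of the sum $T$}

Let $H_j=\sum_{q\le j}\varphi(q)/q$, so that $T(b)=H_j-M_j/b^2$ for $j\le b\le j+1$. Tables~\ref{tab:small} and~\ref{tab:middle} are obtained by accumulating the sums $H_j$ and $M_j$ up to $j=400$. As control values,
\[
H_{100}=60.8326\ldots,\quad M_{100}=203085,\quad H_{400}=243.2799\ldots,\quad M_{400}=12986583.
\]
In all the tables, a numerical value is given with an error of less than one unit.

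\begin{table}[ht]
\small
\begin{tabular}{r|rrrrrrrrrr}
$j$&1&2&3&4&5&6&7&8&9&10\\\hline
$0+$&$-1000$&\textbf{250}&\textbf{301}&\textbf{155}&\textbf{260}&\textbf{198}&100&\textbf{151}&\textbf{160}&\textbf{110}\\
$10+$&98&99&\textbf{119}&\textbf{149}&\textbf{125}&78&75&79&\textbf{103}&\textbf{121}\\
$20+$&\textbf{115}&95&93&96&93&94&89&80&81&82\\
$30+$&86&98&\textbf{105}&\textbf{105}&\textbf{103}&97&88&91&90&84\\
$40+$&82&81&83&88&89&85&87&89&92&94\\
$50+$&93&91&93&94&94&93&90&86&85&85\\
$60+$&85&88&90&89&89&88&85&87&87&85\\
$70+$&84&84&86&89&90&89&89&89&88&88\\
$80+$&88&87&89&90&90&91&90&90&91&91\\
$90+$&91&91&90&89&88&88&86&87&86&85
\end{tabular}
\medskip
\caption{Values of $10^4(H_j^3/M_j-1.1)$ for $j\le100$. The bold entries are those with $j\in J$.}
\label{tab:small}
\end{table}

\begin{table}[ht]
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrrrrrrrrrrrrr}
$b$&100&103&106&109&112&115&119&123&127&131&135&139&143&148&153\\
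&$-4$&$-10$&$-7$&$-9$&$-1$&2&4&2&$-3$&$-2$&1&$-3$&1&$-1$&0\\\hline
$b$&158&163&168&173&179&185&191&197&203&210&217&224&231&239&247\\
&$-2$&$-5$&$-3$&$-4$&$-4$&0&$-3$&$-3$&2&4&3&0&$-1$&$-4$&$-1$\\\hline
$b$&255&263&272&281&290&300&310&320&331&342&353&365&377&390&400\\
&$-1$&$-4$&$-3$&$-3$&1&3&1&3&0&1&$-3$&$-1$&$-2$&$-1$&0
\end{tabular}
\medskip
\caption{Values of $10^3(T(b)-4b/\pi^2)$. Consecutive points have ratio at most $1.035$.}
\label{tab:middle}
\end{table}

For larger $b$ we use $m(u)=\sum_{d\le u}\mu(d)/d$, which tends to $0$ by the prime number theorem. It is known that $|m(u)|\le1/(2\sqrt u)$ for $3\le u\le7\cdot10^9$, and that $|m(u)|\le0.03/\log u$ for $u\ge7\cdot10^9$. The first bound is a computation reported by Helfgott~\cite{Hel}. The second is a weak form of a theorem of Ramar\'e~\cite{Ram}, also quoted in \cite{Hel}. Together they give
\begin{equation}\label{eq:moebius}
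|m(u)|\le\frac1{2\sqrt u}+0.0014\qquad(u\ge3).
\end{equation}

\begin{lemma}\label{lem:totient}
If $b\ge1$ and $\lfloor b\rfloor\notin J$, then $\pi^2T(b)/(4b)<1.00063$.
\end{lemma}

\begin{proof}
We shall use twice the elementary inequality
\begin{equation}\label{eq:elementary}
\frac Hb-\frac M{b^3}\le\Bigl(\frac{4H^3}{27M}\Bigr)^{1/2}\qquad(H,M,b>0).
\end{equation}

Suppose first that $b<100$, and let $j=\lfloor b\rfloor$. Table~\ref{tab:small} shows that $H_j^3/M_j\le1.1101$. By \eqref{eq:elementary},
\[
\frac{\pi^2T(b)}{4b}\le\Bigl(\frac{1.1101\,\pi^4}{108}\Bigr)^{1/2}<1.00062 .
\]

Suppose next that $100\le b\le400$, and let $u\le b\le v$ be two consecutive points of Table~\ref{tab:middle}. At these two points $T$ exceeds $4u/\pi^2$ and $4v/\pi^2$ by at most $0.005$. Hence $T(u)\le\kappa u$ and $T(v)\le\kappa v$ with $\kappa=1.00013\cdot4/\pi^2$. Now $T(b)=\sum_q\frac{\varphi(q)}q(1-q^2b^{-2})_+$ is a convex function of $b^{-2}$, so it lies below the corresponding chord:
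\[
T(b)\le\kappa\left(\frac{u^2+uv+v^2}{u+v}-\frac{u^2v^2}{(u+v)b^2}\right).
\]
With $r=v/u\le1.035$, inequality \eqref{eq:elementary} gives
\[
\frac{T(b)}{\kappa b}\le\Bigl(\frac{4(r+r^{-1}+1)^3}{27(r+r^{-1}+2)}\Bigr)^{1/2}<1.00045 .
\]
This is enough, since $1.00013\cdot1.00045<1.00059$.

Suppose finally that $b\ge400$. Define
\[
\psi(x)=x\sum_{1\le r\le x}\Bigl(1-\frac{r^2}{x^2}\Bigr)-\frac23x^2+\frac x2 .
\]
From $\varphi(q)/q=\sum_{d\mid q}\mu(d)/d$, $\sum_d\mu(d)/d=0$ and $\sum_d\mu(d)/d^2=6/\pi^2$, we get
\begin{equation}\label{eq:psi}
bT(b)-\frac{4b^2}{\pi^2}=\sum_{d\ge1}\mu(d)\,\psi(b/d).
\end{equation}
For $x\ge1$ and $t=x-\lfloor x\rfloor-\frac12$, the formula for the sum of squares yields
\[
\psi(x)+\frac16=\Bigl(\frac14-t^2\Bigr)\Bigl(1-\frac t{3x}\Bigr).
\]
This quantity is nonnegative and at most $\frac14-t^2+|t|/12<0.252$. Let $Q=\sum_{d\le b}\mu(d)^2$ and $\mathcal M=\sum_{d\le b}\mu(d)$. The number of $d\le b$ with $\mu(d)=1$ is $(Q+\mathcal M)/2$, whence
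\[
\sum_{d\le b}\mu(d)\psi(b/d)\le0.126(Q+\mathcal M)-\frac{\mathcal M}6\le0.126\,Q+0.041|\mathcal M| .
\]
Sieving out the multiples of $4$, $9$ and $25$ gives $Q\le0.64b+4$. Moreover $\mathcal M=b\,m(b)-\int_1^bm$, and $\int_1^3|m|=\frac32<\sqrt3$. Thus \eqref{eq:moebius} gives $|\mathcal M|\le1.5\sqrt b+0.0028b$.

For $d>b$ we have $\psi(b/d)=\frac1d\bigl(\frac b2-\frac{2b^2}{3d}\bigr)$. By partial summation and \eqref{eq:moebius},
\[
\sum_{d>b}\mu(d)\psi(b/d)=\frac b6\,m(b)-\frac{2b^2}3\int_b^\infty\frac{m(u)}{u^2}\,du
\le\Bigl(\frac1{12}+\frac29\Bigr)\sqrt b+\frac56\cdot0.0014\,b .
\]
Altogether, \eqref{eq:psi} is at most $0.082b+0.37\sqrt b+0.51$. Consequently
\[
\frac{\pi^2T(b)}{4b}-1\le\frac{\pi^2}4\Bigl(\frac{0.082}b+\frac{0.37}{b^{3/2}}+\frac{0.51}{b^2}\Bigr).
\]
The right-hand side decreases with $b$, and it is less than $0.000628$ at $b=400$.
\end{proof}

\subsection{The remaining cells}

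We introduce
\[
F(z)=\sqrt z\,S'(z)=1-2z+2\sum_{j\ge2}c_j\sqrt{z(z-z_j)_+}\,.
\]
Each function $\sqrt{z(z-z_j)}$ is strictly concave for $z\ge z_j$. Hence $F$ is strictly concave on every cell of index at least $2$.

Table~\ref{tab:cells} lists some values of $S$ and $F$. They can be computed without loss of precision as follows. For $z$ in the $j$-th cell, put $\delta_i=\sqrt z-\sqrt{z-z_i}$. Since $\sum_{i=2}^jc_i=1-1/M_j$ and $\sum_{i=2}^jc_iz_i=1-\Phi_j/M_j$, we have
\[
F(z)=\frac{\Phi_j-2z}{M_j}-\sum_{i=2}^jc_i\delta_i^2,\qquad
S(z)=2\sqrt z\,\frac{\Phi_j-2z/3}{M_j}+\sum_{i=2}^jc_i\delta_i^2\Bigl(2\sqrt z-\frac43\delta_i\Bigr).
\]

\begin{table}[ht]
\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{rcrrr|rcrrr}
$j$&$[u,v]$&$S(v)-1$&$F(v)$&$U-1$&$j$&$[u,v]$&$S(v)-1$&$F(v)$&$U-1$\\\hline
2&$[z_2,0.75]$&$-22863$&$77350$&$-22860$&9&$[10,z_{10}]$&$41$&$-1835$&$130$\\
2&$[0.75,z_3]$&$-19064$&$-57191$&$-10800$&10&$[z_{10},11]$&$40$&$-129$&$60$\\
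3&$[z_3,1.5]$&$-6355$&$17893$&$-6350$&10&$[11,z_{11}]$&$-749$&$-4696$&$160$\\
3&$[1.5,z_4]$&$-6248$&$-18798$&$-4320$&13&$[z_{13},z_{14}]$&$-116$&$186$&$-110$\\
4&$[z_4,2]$&$-4805$&$11886$&$-4800$&14&$[z_{14},22.4]$&$293$&$-16$&$300$\\
4&$[2,z_5]$&$-5576$&$-22493$&$-800$&14&$[22.4,z_{15}]$&$244$&$-770$&$300$\\
5&$[z_5,z_6]$&$-800$&$-2011$&$-20$&19&$[z_{19},z_{20}]$&$-123$&$204$&$-120$\\
6&$[z_6,4.4]$&$-205$&$-727$&$-90$&20&$[z_{20},z_{21}]$&$80$&$-252$&$170$\\
6&$[4.4,z_7]$&$-2111$&$-14008$&$-100$&21&$[z_{21},z_{22}]$&$130$&$-389$&$260$\\
8&$[z_8,7.5]$&$-455$&$1975$&$-450$&33&$[z_{33},z_{34}]$&$60$&$5$&$70$\\
8&$[7.5,z_9]$&$-613$&$-3603$&$-60$&34&$[z_{34},z_{35}]$&$91$&$-115$&$130$\\
9&$[z_9,10]$&$143$&$-375$&$260$&35&$[z_{35},z_{36}]$&$116$&$-72$&$150$
\end{tabular}
\medskip
\caption{The cells of index $j\in J\setminus\{15\}$, with values in units of $10^{-6}$. The number $U$ is an upper bound for the right-hand side of \eqref{eq:rule}.}
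\label{tab:cells}
\end{table}

\begin{lemma}\label{lem:cells}
Suppose that $S$ attains its maximum at a point $z$ of a cell whose index belongs to $J$. Then $z$ is the unique zero of $F$ in $[24.6,24.7]$. Moreover $24.69<z<24.7$ and $1.0003181<S(z)<1.0003184$.
\end{lemma}

\begin{proof}
We have $F(z)=0$. Let $[u,v]$ be an interval containing $z$ and contained in a single cell. On $[z,v]$, the concave function $F$ lies above its chord. Since $S(z)=S(v)-\int_z^vF(s)s^{-1/2}\,ds$, it follows that
\begin{equation}\label{eq:rule}
S(z)\le S(v)+\frac{v-u}{2\sqrt u}\,\max\bigl(0,-F(v)\bigr).
\end{equation}
The intervals of Table~\ref{tab:cells} cover all the cells of index in $J\setminus\{15\}$. On each of them, the right-hand side of \eqref{eq:rule} is at most $1.000300$, which is less than $S(24.7)$. Hence $z$ lies in the fifteenth cell. There we have, with errors less than $10^{-7}$,
\[
F(24.6)=0.0000639,\qquad F(24.7)=-0.0000014,\qquad S(24.7)=1.0003182 .
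\]
By concavity, $F$ has exactly one zero in $[24.6,z_{16}]$, and comparison with the chord places it in $(24.69,24.7)$. If $F$ has another zero in the cell, that zero is smaller than $24.6$ and $F$ is positive just after it, so it is not a maximizer. Finally, \eqref{eq:rule} applied to $[24.6,24.7]$ gives $0\le S(z)-S(24.7)<2\cdot10^{-8}$.
\end{proof}

\section{Limit shape}\label{sec:shape}

With the function $s$ of \eqref{eq:s}, we define
\[
\xi(t)=\int_{|t|}^Ws(u)\,du,\qquad \mathcal K=\{(x,t)\in\RR^2:\ |t|\le W,\ |x|\le\xi(t)\}.
\]
We have $\xi(\pm W)=0$ and $\xi''(t)=-1/M_{j(t)}$. As $t$ runs over $[-W,W]$, the index $j(t)$ climbs from $1$ to $15$ and comes back to $1$. Each side of $\mathcal K$ thus consists of $29$ arcs of parabola, and the two sides meet at two corners. In particular $\mathcal K$ is not an ellipse.

\begin{theorem}[Limit shape]\label{thm:shape}
For each $n$, let $P_n$ be a convex lattice $n$-gon of lattice width $w_n$, and assume that $\area(P_n)=(\alpha+o(1))n^3$. Put $L=n/(3S_*)$. Then $w_n\sim2WL=(3.312\ldots)\,n$. Moreover, after a suitable affine automorphism of $\ZZ^2$ has been applied to each $P_n$:
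\begin{enumerate}[(i)]
\item all but $o(n)$ edge vectors $(x,y)$ of $P_n$ satisfy $|y|\le15$;
\item the image of $P_n$ under $(x,y)\mapsto\bigl(x/L^2,(y-w_n/2)/L\bigr)$ converges to $\mathcal K$ for the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of section~\ref{sec:proof}, so that \eqref{eq:stability} holds with $w=w_n$. The convergence $z\to z_*$ is the statement about the width. By Lemma~\ref{lem:line} and \eqref{eq:defect}, the edges of $\Gamma_i$ satisfy
\[
\sum_k\bigl(G(z)y_k-1\bigr)_+\le\Delta_i=o(L).
\]
Since $G(z)\to G(z_*)>1/16$, this proves (i).

For (ii), consider one of the two lines, with curvature $\nu$. We use the variable $u=2y/w-1\in[-1,1]$, in which $\rho=z(1-u^2)$. Fix $f\in C^2([-1,1])$. If $|\epsilon|$ is small enough, then for all large $n$ the function $\rho_\epsilon=(z+\epsilon f(u))(1-u^2)$ is concave, nonnegative and uniformly bounded. We apply Lemma~\ref{lem:line} to $\rho_\epsilon$ and subtract \eqref{eq:defect}. After division by $L$, this gives
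\[
\frac\epsilon L\int(1-u^2)f(u)\,d\nu\ge\frac w{2L}\int_{-1}^1\bigl(G(\rho)-G(\rho_\epsilon)\bigr)\,du-o(1).
\]
The function $G$ is Lipschitz and piecewise linear. Hence, as $n\to\infty$, the right-hand side converges to a limit of the form
\[
\epsilon\,W\int_{-1}^1(1-u^2)f(u)\,s'(Wu)\,du+o(\epsilon).
\]
Letting $\epsilon$ tend to $0$ through both signs, we see that $L^{-1}(1-u^2)\,d\nu$ converges weakly on $[-1,1]$ to $W(1-u^2)s'(Wu)\,du$.

At the level $u_0\in(-1,1)$, the horizontal distance between the line and its chord is
\[
\frac w2\int g(u_0,u)\,d\nu,\qquad g(u_0,u)=\tfrac12\bigl(1+\min(u_0,u)\bigr)\bigl(1-\max(u_0,u)\bigr).
\]
The function $g(u_0,u)/(1-u^2)$ extends continuously to $u\in[-1,1]$. Therefore this distance, divided by $L^2$, converges to
\[
W^2\int_{-1}^1g(u_0,u)\,s'(Wu)\,du=\xi(Wu_0).
\]
The convergence is uniform in $u_0$, because these functions are concave, vanish at $\pm1$, and have a continuous limit.

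It remains to control the two chords. A lattice translation and a shear $(x,y)\mapsto(x+ry,y)$ with $r\in\ZZ$ change neither the heights nor the curvatures. We use them to put the lower end of the left side at the origin and its upper end within distance $w$ of the vertical axis. Since $w+\ell_0+\ell_1=o(L^2)$, both chords converge to the vertical axis after rescaling, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} D. Acketa and J. \v Zuni\'c, \emph{On the maximal number of edges of convex digital polygons included into an $m\times m$-grid}, J. Combin. Theory Ser. A \textbf{69} (1995), 358--368.

\bibitem{And} G. E. Andrews, \emph{A lower bound for the volume of strictly convex bodies with many boundary lattice points}, Trans. Amer. Math. Soc. \textbf{106} (1963), 270--279.

\bibitem{Arn} V. I. Arnold, \emph{Statistics of integral convex polygons}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), no.~2, 1--3.

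\bibitem{BP} I. \Barany{} and M. Prodromou, \emph{On maximal convex lattice polygons inscribed in a plane convex set}, Israel J. Math. \textbf{154} (2006), 337--360.

\bibitem{BT} I. \Barany{} and N. Tokushige, \emph{The minimum area of convex lattice $n$-gons}, Combinatorica \textbf{24} (2004), 171--185.

\bibitem{BE} J. Bureaux and N. Enriquez, \emph{Convex lattice polygonal lines with a constrained number of vertices}, arXiv:1606.05062 (2016).

\bibitem{FM} L. Fejes T\'oth and E. Makai, Jr., \emph{On the thinnest non-separable lattice of convex plates}, Studia Sci. Math. Hungar. \textbf{9} (1974), 191--193.

\bibitem{Hel} H. A. Helfgott, \emph{The ternary Goldbach problem}, arXiv:1501.05438 (2015).

\bibitem{Jar} V. \Jarnik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{Luc} Yu. Luchko, \emph{Maximum principle for the generalized time-fractional diffusion equation}, J. Math. Anal. Appl. \textbf{351} (2009), 218--223.

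\bibitem{Rab} S. Rabinowitz, \emph{$O(n^3)$ bounds for the area of a convex lattice $n$-gon}, Geombinatorics \textbf{2} (1993), 85--88.

\bibitem{Ram} O. Ramar\'e, \emph{Explicit estimates on several summatory functions involving the Moebius function}, Math. Comp. \textbf{84} (2015), 1359--1387.

\bibitem{Sim} R. J. Simpson, \emph{Convex lattice polygons of minimum area}, Bull. Austral. Math. Soc. \textbf{42} (1990), 353--367.

\bibitem{Sin} Ya. G. Sina\u\i, \emph{Probabilistic approach to the analysis of statistics for convex polygonal lines}, Funct. Anal. Appl. \textbf{28} (1994), 108--113.

\end{thebibliography}

\end{document}
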